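\documentclass[11pt]{article}
\usepackage[centering,margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\io}{\int_\Omega}

\title{A Short Proof of Global Existence\\ for the Hu--Cai Network Formation System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
The Hu--Cai model of biological transport networks couples an elliptic equation for a pressure
to a reaction-diffusion equation for a conductance vector. Haskovec, Markowich and Perthame
showed that every initial datum of finite energy gives rise to a global weak solution obeying
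the energy inequality. We give a short and elementary proof of their theorem.
A single test function, containing a logarithmic cut-off of the conductance, shows that weak
$H^1$ convergence of conductances forces strong $H^1$ convergence of pressures.
The solution is then a limit of finite dimensional gradient flows of the original energy.
Neither a mollified system, nor a fixed point argument, nor parabolic theory is required.
\medskip

\noindent{\bf Key words:} Network formation; Weak solutions; Gradient flow; Galerkin method.\\
\noindent{\bf Math. Class. No.:} 35K55; 35D30; 92C42

\section{Introduction}\label{sec:intro}

Leaf veins and blood vessels adapt to the flow that they carry. Hu and Cai \cite{HC} explained
this adaptation by a local law, whose continuum version was analyzed by Haskovec, Markowich and
Perthame \cite{HMP}. Its unknowns are a pressure $p(t,x)\in\R$ and a conductance
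$m(t,x)\in\R^d$, which satisfy
\begin{align}
  -\nabla\cdot[(I+m\otimes m)\nabla p] &= S, \label{eq1}\\
  \partial_t m - D^2\Delta m - c^2(m\cdot\nabla p)\nabla p + |m|^{2(\gamma-1)}m &= 0 \label{eq2}
\end{align}
in a bounded open set $\Omega\subset\R^d$, together with
\begin{equation}\label{data}
  m=0,\quad p=0\quad\text{on }\partial\Omega,\qquad m(0,\cdot)=m^I .
\end{equation}
The source $S=S(x)$ and the constants $D>0$, $c>0$, $\gamma>1/2$ are given.
Formally, the system is the $L^2$ gradient flow of the non-convex energy
\begin{equation}\label{energy}
  \E(m):=\frac12\io\Big(D^2|\nabla m|^2+\frac{|m|^{2\gamma}}{\gamma}
     +c^2|m\cdot\nabla p[m]|^2+c^2|\nabla p[m]|^2\Big)\dd x,
\end{equation}
where $p[m]$ is the pressure that \eqref{eq1} assigns to $m$; see \cite[Lemma 1]{HMP}.

Our aim is a simple proof of \cite[Theorem 1]{HMP}, the existence of global weak solutions in the
energy space. The obstacle is the term $(m\cdot\nabla p)\nabla p$. The energy bounds it only
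in $L^1$, so one needs strong convergence of the pressure gradients, for an elliptic equation
whose coefficients are unbounded.

The proof in \cite[Section 2]{HMP} consists of seven lemmas and an intermediate existence theorem.
It convolves $m\cdot\nabla p$ with a heat kernel, solves an auxiliary parabolic problem by
subdifferential theory, proves $H^2$ estimates for it, and applies the Leray--Schauder theorem.
It then derives the dissipation of a modified energy and removes the convolution.
The extension to $\gamma\ge1/2$ in \cite{HMPS} takes the same route, and the regularity theory
of Liu and Xu \cite{LX} quotes the result. We know of no other proof in this generality.
For scalar conductivities one can appeal to the theory of convex gradient flows \cite{HMZ},
but this does not apply to \eqref{energy}.

Here we leave the energy unchanged and restrict it to finite dimensional spaces of bounded
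vector fields. The approximate problem is then an ODE, and its energy identity is the chain rule.
The obstacle is dealt with once, in a time independent statement (Lemma~\ref{lem:pressure}).
That lemma gives the continuity of the ODE, the convergence of the initial energies,
and the limit in the nonlinear term and in the energy at each fixed time.
Besides basic facts on Lebesgue and Sobolev spaces, we use only the theorems of Riesz, Rellich,
Peano and Arzel\`a--Ascoli.

Several ingredients have a history. The passage from weak to strong convergence through the
convergence of norms is taken from \cite[Lemma 7]{HMP}, where the convolution kernel is fixed.
For the equation without convolution, \cite[Lemmas 9 and 13]{HMP} refer to a modification of that
argument. This requires the limit pressure to be an admissible test function, although the flux
is not known to be square integrable, and it is this point that our cut-off settles.
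For scalar weights whose square root lies in $H^1$, the same issue has been resolved by density
theorems; see \cite{CF,To}, and \cite{GLLMT} for an application to a turbulence model.
Cut-offs of the coefficient are familiar from that literature, and logarithmic cut-offs are a
classical device of capacity theory. For the present system, Liu and Xu \cite[Section 2]{LX} test
\eqref{eq1} with $p$ times a small truncated power of $|m|$ to gain integrability, and they
prove that the pressure is continuous in time with values in $L^2$. The difference quotient in
Lemma~\ref{lem:derivative} is standard; a scalar version appears in \cite[Section 2]{HMZ}.
What we add is the use of the cut-off along the approximating sequence, where it makes a density
theorem unnecessary, and the resulting reduction of the existence proof to an ODE.

Below, $\|\cdot\|_r$ is the norm of $L^r(\Omega)$, $C_\Omega$ is the Poincar\'e constant of
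$H^1_0(\Omega)$, and $C$ is a constant that may change from line to line. We put
\[
  X:=H^1_0(\Omega)^d\cap L^{2\gamma}(\Omega)^d,\qquad
  Y:=H^1_0(\Omega)^d\cap L^{\infty}(\Omega)^d,\qquad
  h(y):=|y|^{2(\gamma-1)}y,\quad h(0):=0 .
\]
The truncation $T_Ns:=\max(-N,\min(s,N))$ acts on vectors componentwise.

\section{Global existence of weak solutions}\label{sec:existence}

We begin with the weak formulation. Let $S\in L^2(\Omega)$. For $m\in H^1_0(\Omega)^d$ set
\[
  V_m:=\{\varphi\in H^1_0(\Omega):\ m\cdot\nabla\varphi\in L^2(\Omega)\},\qquad
  B_m(u,\varphi):=\io\big(\nabla u\cdot\nabla\varphi+(m\cdot\nabla u)(m\cdot\nabla\varphi)\big)\dd x .
\]
With the scalar product $B_m$, the space $V_m$ is complete, because
$\varphi\mapsto m\cdot\nabla\varphi$ is continuous from $H^1_0$ to $L^1$.
By the Riesz theorem there is exactly one $p=p[m]\in V_m$ with
\begin{equation}\label{weakp}
  B_m(p,\varphi)=\io S\varphi\dd x\qquad\text{for all }\varphi\in V_m .
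\end{equation}
The choice $\varphi=p$ and the Poincar\'e inequality give
\begin{equation}\label{boundp}
  \|\nabla p\|_2^2+\|m\cdot\nabla p\|_2^2=\io Sp\dd x\le C_\Omega^2\|S\|_2^2 .
\end{equation}
For $m\in X$ and $w\in Y$ let
\[
  A(m,w):=\io\Big(D^2\nabla m:\nabla w+h(m)\cdot w
     -c^2(m\cdot\nabla p[m])(w\cdot\nabla p[m])\Big)\dd x .
\]
By \eqref{boundp} and H\"older's inequality, $A(\cdot,w)$ is bounded on bounded subsets of $X$.
We call $(m,p)$ a global weak solution if $p(t)=p[m(t)]$ and
\begin{equation}\label{weakm}
  \io (m(t)-m^I)\cdot w\dd x+\int_0^tA(m(s),w)\dd s=0
\end{equation}
for all $t\ge0$ and $w\in Y$. Smooth compactly supported test functions are admissible in
\eqref{weakp} and \eqref{weakm}, so \eqref{eq1}--\eqref{eq2} then hold in the sense of
distributions, and $m(0)=m^I$.

\begin{theorem}[Weak solutions]\label{thm:main}
For all $S\in L^2(\Omega)$ and $m^I\in H^1_0(\Omega)^d\cap L^{2\gamma}(\Omega)^d$ there is a global
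weak solution $(m,p)$ of \eqref{eq1}--\eqref{data} such that
\begin{gather*}
  m\in L^\infty(0,\infty;H^1_0(\Omega))\cap L^\infty(0,\infty;L^{2\gamma}(\Omega)),\qquad
  \partial_tm\in L^2((0,\infty)\times\Omega),\\
  \nabla p,\ m\cdot\nabla p\in L^\infty(0,\infty;L^2(\Omega)),
\end{gather*}
and
\begin{equation}\label{ineq}
  \E(m(t))+\int_0^t\|\partial_tm(s)\|_2^2\dd s\le\E(m^I)\qquad\text{for every }t\ge0 .
\end{equation}
In addition, $m$, $\nabla p$ and $m\cdot\nabla p$ belong to $C([0,\infty);L^2(\Omega))$.
\end{theorem}

This contains \cite[Theorem 1]{HMP}, which assumes $d\le3$, $\gamma\ge1$ and a smooth boundary.
That theorem also concerns $D>0$; the case $D=0$ is listed as open in \cite[Section 8]{HMP}.
We first study the map $m\mapsto p[m]$, then solve the finite dimensional problem, and finally
let the dimension tend to infinity.

\subsection{Analysis of the pressure equation}

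\begin{lemma}\label{lem:pressure}
If $m^k\rightharpoonup m$ weakly in $H^1_0(\Omega)^d$, then
\[
  \nabla p[m^k]\to\nabla p[m]\quad\text{and}\quad
  m^k\cdot\nabla p[m^k]\to m\cdot\nabla p[m]\qquad\text{strongly in }L^2(\Omega).
\]
\end{lemma}

\begin{proof}
Write $p^k:=p[m^k]$ and $q^k:=m^k\cdot\nabla p^k$. It is enough to show that every subsequence has a
further subsequence with the stated limits. By Rellich's theorem and \eqref{boundp} we may thus assume
\[
  m^k\to m\ \text{ in }L^2\text{ and a.e.},\qquad p^k\rightharpoonup p\ \text{ in }H^1_0,\qquad
  q^k\rightharpoonup q\ \text{ in }L^2 .
\]
The first two limits imply $q^k\rightharpoonup m\cdot\nabla p$ in $L^1$.
Hence $q=m\cdot\nabla p$ and $p\in V_m$.

We claim that $p=p[m]$. Fix $\chi\in C^1_c(\R)$ with $0\le\chi\le1$ and $\chi(0)=1$, and define
\[
  \theta_\eps(y):=\chi\big(\eps\log(1+|y|^2)\big),\qquad y\in\R^d,\ \eps>0 .
\]
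Then $\theta_\eps\in C^1_c(\R^d)$, and $\theta_\eps\to1$ pointwise as $\eps\to0$.
Since $|\nabla\theta_\eps(y)|\le C\eps|y|/(1+|y|^2)$, the chain rule gives
\begin{equation}\label{cutoff}
  (1+|n|)\,\big|\nabla[\theta_\eps(n)]\big|\le C\eps\,|\nabla n|
  \qquad\text{a.e., for every }n\in H^1_0(\Omega)^d .
\end{equation}
Let $\varphi\in V_m\cap L^\infty(\Omega)$. The function $\varphi\,\theta_\eps(m^k)$ lies in $H^1_0$,
being the product of a bounded $H^1_0$ function and a bounded $H^1$ function. It lies in $V_{m^k}$ by
\eqref{cutoff} and because $\theta_\eps(m^k)m^k$ is bounded. We insert it into the equation
\eqref{weakp} for $p^k$ and obtain
\begin{align*}
  \Big|\io\theta_\eps(m^k)\big(\nabla p^k\cdot\nabla\varphi+q^k\,m^k\cdot\nabla\varphi-S\varphi\big)\dd x\Big|
  &=\Big|\io\varphi\,(\nabla p^k+q^km^k)\cdot\nabla[\theta_\eps(m^k)]\dd x\Big|\\
  &\le C\eps\|\varphi\|_\infty\big(\|\nabla p^k\|_2+\|q^k\|_2\big)\|\nabla m^k\|_2\\
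  &\le C\eps\|\varphi\|_\infty ,
\end{align*}
with $C$ independent of $k$ and $\eps$. For fixed $\eps$, the functions $\theta_\eps(m^k)$ and
$\theta_\eps(m^k)m^k$ are uniformly bounded and converge a.e. Their products with $\nabla\varphi$
therefore converge strongly in $L^2$, and $k\to\infty$ yields
\[
  \Big|\io\theta_\eps(m)\big(\nabla p\cdot\nabla\varphi+q\,m\cdot\nabla\varphi-S\varphi\big)\dd x\Big|
  \le C\eps\|\varphi\|_\infty .
\]
The expression in parentheses is integrable, since $\varphi\in V_m$. Letting $\eps\to0$, we get
\eqref{weakp} for bounded $\varphi\in V_m$ by dominated convergence. An arbitrary $\varphi\in V_m$
is the limit in $V_m$ of $T_N\varphi$, because $\nabla T_N\varphi=1_{\{|\varphi|<N\}}\nabla\varphi$.
This proves the claim.

Now \eqref{boundp} applies to both $p^k$ and $p$, so that
\[
  \|\nabla p^k\|_2^2+\|q^k\|_2^2=\io Sp^k\dd x\ \longrightarrow\ \io Sp\dd x=\|\nabla p\|_2^2+\|q\|_2^2 .
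\]
Thus $(\nabla p^k,q^k)$ converges to $(\nabla p,q)$ weakly in $L^2$ with convergence of the norms,
hence strongly.
\end{proof}

\begin{cor}\label{cor:limit}
The energy $\E$ is continuous on $X$. If $m^k$ is bounded in $X$ and $m^k\to m$ in $L^2$,
then $m\in X$,
\[
  \E(m)\le\liminf_{k\to\infty}\E(m^k),\qquad\text{and}\qquad
  A(m^k,w)\to A(m,w)\quad\text{for all }w\in Y .
\]
\end{cor}

\begin{proof}
Such a sequence converges weakly in $H^1_0$ and in $L^{2\gamma}$. By Lemma~\ref{lem:pressure},
all terms of $\E$ and $A$ that contain the pressure converge. The other two terms of $\E$ are powers
of norms, hence continuous and weakly lower semicontinuous. The first term of $A$ converges by
weak convergence. Finally, $h(m^k)\to h(m)$ in measure, and $h(m^k)$ is bounded in
$L^{2\gamma/(2\gamma-1)}$. This exponent exceeds $1$, so $h(m^k)\to h(m)$ in $L^1$.
\end{proof}

\begin{lemma}\label{lem:derivative}
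For $m,w\in Y$ we have $\frac{\mathrm d}{\mathrm ds}\E(m+sw)\big|_{s=0}=A(m,w)$.
\end{lemma}

\begin{proof}
The first two terms of $\E$ are differentiated under the integral sign. By \eqref{boundp}, the
remaining ones add up to $\frac{c^2}{2}\io Sp[m]\dd x$. Let $m_s:=m+sw$, $p_s:=p[m_s]$ and $p:=p[m]$.
Since $m$ and $m_s$ are bounded, $V_m=V_{m_s}=H^1_0(\Omega)$. Each of the two pressures is
therefore a test function for the other, and
\begin{align*}
  \io S(p_s-p)\dd x&=B_m(p,p_s)-B_{m_s}(p_s,p)\\
  &=-s\io\big((m\cdot\nabla p)(w\cdot\nabla p_s)+(w\cdot\nabla p)(m_s\cdot\nabla p_s)\big)\dd x .
\end{align*}
By Lemma~\ref{lem:pressure}, the last integral tends to
$2\io(m\cdot\nabla p)(w\cdot\nabla p)\dd x$ as $s\to0$.
\end{proof}

\subsection{Global solutions of the finite dimensional problem}

For each $N\in\N$ choose a countable subset of $\{w\in Y:\|w\|_\infty\le N\}$ that is dense in it for
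the $H^1$ norm. Enumerate the union of these subsets as $w_1,w_2,\dots$, and let
\[
  Y_k:=\operatorname{span}\{w_1,\dots,w_k,\,T_km^I\}\subset Y .
\]

\begin{lemma}\label{lem:ode}
For each $k$ there is $m^k\in C^1([0,\infty);Y_k)$ with $m^k(0)=T_km^I$ such that, for all $t\ge0$,
\begin{gather}
  \io\partial_tm^k(t)\cdot w\dd x+A(m^k(t),w)=0\qquad\text{for all }w\in Y_k,\label{ode}\\
  \E(m^k(t))+\int_0^t\|\partial_tm^k(s)\|_2^2\dd s=\E(T_km^I).\label{identity}
\end{gather}
\end{lemma}

\begin{proof}
Equip $Y_k$ with the $L^2$ scalar product. By Lemma~\ref{lem:derivative} and
Corollary~\ref{cor:limit}, the restriction $\E_k$ of $\E$ to $Y_k$ has continuous partial
derivatives, and \eqref{ode} is the ODE $\partial_tm^k=-\operatorname{grad}\E_k(m^k)$.
Peano's theorem gives a solution on a maximal interval, on which \eqref{identity} holds by the
chain rule. Since $\E(m)\ge\frac{D^2}2\|\nabla m\|_2^2$, the solution stays in a bounded subset of
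$Y_k$. It is therefore global.
\end{proof}

\subsection{The limit $k\to\infty$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $T_km^I\to m^I$ in $X$, so $\E(T_km^I)\to\E(m^I)$ by Corollary~\ref{cor:limit}.
Hence \eqref{identity} gives, uniformly in $k$,
\begin{equation}\label{bounds}
  \sup_{t\ge0}\|m^k(t)\|_X\le C,\qquad \int_0^\infty\|\partial_tm^k\|_2^2\dd t\le C .
\end{equation}
By the first bound and Rellich's theorem, all $m^k(t)$ lie in one compact subset of $L^2$.
By the second, $\|m^k(t)-m^k(s)\|_2\le C|t-s|^{1/2}$. The Arzel\`a--Ascoli theorem provides a
subsequence and $m\in C([0,\infty);L^2(\Omega)^d)$ with
\[
  m^k(t)\to m(t)\ \text{ in }L^2(\Omega),\text{ locally uniformly in }t\ge0 .
\]
By \eqref{bounds}, $\partial_tm^k\rightharpoonup\partial_tm$ in $L^2((0,\infty)\times\Omega)$,
and $m$ satisfies the same two bounds. In particular $m$ is weakly continuous with values in
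$H^1_0$ and in $L^{2\gamma}$. Put $p(t):=p[m(t)]$. As functions of $t$ with values in $L^2$,
$\nabla p$ and $m\cdot\nabla p$ are bounded by \eqref{boundp} and continuous by
Lemma~\ref{lem:pressure}. This is the asserted regularity.

Corollary~\ref{cor:limit} applies to the sequence $m^k(t)$ for every $t\ge0$.
Taking the lower limit in \eqref{identity}, and using the weak lower semicontinuity of the norm of
$L^2((0,t)\times\Omega)$, we obtain \eqref{ineq}.

It remains to check \eqref{weakm}. For $k\ge j$, integration of \eqref{ode} gives
\[
  \io(m^k(t)-T_km^I)\cdot w_j\dd x+\int_0^tA(m^k(s),w_j)\dd s=0 .
\]
The integrand $A(m^k(s),w_j)$ is bounded uniformly in $k$ and $s$ by \eqref{bounds}, and it tends to
$A(m(s),w_j)$ for every $s$ by Corollary~\ref{cor:limit}. Thus \eqref{weakm} holds for $w=w_j$.
Any $w\in Y$ is the limit, in $H^1$ and a.e., of a uniformly bounded sequence taken from the $w_j$.
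Since $h(m)$ and $(m\cdot\nabla p)\nabla p$ are integrable on $(0,t)\times\Omega$,
dominated convergence extends \eqref{weakm} to $w$.
\end{proof}

\section{Uniqueness of the pressure}\label{sec:unique}

The proof of Theorem~\ref{thm:main} is complete and makes no use of this section.
In \eqref{weakp} we required the pressure equation for all test functions of finite energy.
One could ask for smooth test functions only. We check that this leads to the same $p[m]$,
and hence to the same energy, so that the theorem does not depend on the convention.
Uniqueness in the finite energy class is also noted in \cite[Section 2]{LX}.
The argument uses the classical commutator estimate, as in \cite{DL}; compare \cite{CF,GLLMT,To}.

\begin{proposition}
For $m\in H^1_0(\Omega)^d$, the space $C_c^\infty(\Omega)$ is dense in $V_m$.
Consequently, $p[m]$ is the only distributional solution of \eqref{eq1} in $V_m$.
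\end{proposition}

\begin{proof}
Let $W$ be the closure of $C_c^\infty(\Omega)$ in $V_m$. Being weakly closed, $W$ contains the
$L^2$ limit of any sequence in $W$ that is bounded in $V_m$.

Let $u\in V_m$ be bounded and compactly supported. Extend $u$ and $m$ by zero, and let $\rho_\delta$
be a standard mollifier. We have $\nabla\cdot(um)=m\cdot\nabla u+u\,\nabla\cdot m\in L^2$ and
\[
  m\cdot\nabla(\rho_\delta*u)(x)=\big(\rho_\delta*\nabla\cdot(um)\big)(x)
  +\int_{\R^d}u(x-y)\,\big(m(x)-m(x-y)\big)\cdot\nabla\rho_\delta(y)\dd y .
\]
The $L^2$ norm of the last term is at most
$\|u\|_\infty\|\nabla m\|_2\int|y||\nabla\rho_\delta(y)|\dd y$, which does not depend on $\delta$.
So $\rho_\delta*u$ stays bounded in $V_m$ as $\delta\to0$, and $u\in W$.

Next let $\varphi\in V_m$ with $|\varphi|\le N$, and take $\psi_j\in C_c^\infty(\Omega)$ converging to
$\varphi$ in $H^1$. For fixed $\eps$, the functions $\theta_\eps(m)\,T_N\psi_j$ are bounded in $V_m$,
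by \eqref{cutoff} and the boundedness of $\theta_\eps(m)m$. They lie in $W$ by the previous step,
so $\theta_\eps(m)\varphi\in W$. By \eqref{cutoff} again, $\theta_\eps(m)\varphi$ stays bounded in
$V_m$ as $\eps\to0$, so $\varphi\in W$. Bounded functions are dense in $V_m$ by truncation,
whence $W=V_m$.
\end{proof}

\section{Outlook and open problems}

Two questions lie beyond the present argument.
\begin{itemize}
\item The $H^1$ bound on $m$ gives both the compactness of the conductances and the smallness of
the cut-off error. The proof therefore says nothing about existence for $D=0$, a problem raised
in \cite{HMP}.
\item The pressure terms of the energy converge at every time. A strict inequality in \eqref{ineq}
can thus only come from a failure of strong convergence of $m^k(t)$ in $X$ or of $\partial_tm^k$
in $L^2$. We do not know whether this can happen.
\end{itemize}

\end{document}
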